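\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1}\quad\textsl{#2}\quad}

\begin{document}

\title[Actions on trees and measure equivalence]{Rigidity of group actions on trees\\ under integrable measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a splitting of a group forces a splitting of every group that is integrably measure equivalent to it. Let $G$ be a finitely presented group that splits over an infinite, finitely generated, almost malnormal amenable subgroup $C$. Suppose that $C$ has exactly two sides in $G$ and, if it is two-ended, that it is uncrossed. We show that every finitely generated group integrably measure equivalent to $G$ splits over an infinite amenable subgroup, whose growth is controlled by that of $C$. The vertex groups need not have any fixed point property, and neither group need be hyperbolic. The result is false without integrability.
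\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which an action on a tree is forced by the geometry of a group. Forester \cite{For} proved that a cocompact $G$--tree is determined, up to elementary deformation, by its equivariant coarse geometry. In that theorem the group is fixed. Here we replace $G$ by a second group $H$, related to it only through a measure space, and we ask whether $H$ still acts on a tree.

For quasi-isometries such questions go back to Stallings' theorem on ends. Papasoglu \cite{Pap} showed that splitting over a two-ended subgroup is a quasi-isometry invariant of one-ended finitely presented groups, other than virtual surface groups. There are results for larger edge groups under Poincar\'e duality hypotheses \cite{MSW,Mar}; see also \cite{BGT}. For measure equivalence, trees can be recovered when the vertex groups have a fixed point property such as (T), by work of Adams and Spatzier \cite{AS} and Kida \cite{Kid}. In general, however, a splitting can disappear entirely (Remark \ref{sharp}). We therefore use \emph{integrable} measure equivalence, as in Bader, Furman and Sauer \cite{BFS}. The definition is recalled in section \ref{basic}. Bowen \cite{Bow} showed that an integrable orbit equivalence extends to the end compactifications, which accounts for finite edge groups. Horbez and Huang \cite{HH} obtained rigidity theorems for right-angled Artin groups. Our subject is infinite amenable edge groups, with arbitrary vertex groups.

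To state the result we need three definitions. A subgroup $C\subseteq G$ is \emph{almost malnormal} if $C\cap gCg^{-1}$ is finite for all $g\notin C$. For $X\subseteq G$ let $\delta X$ be the set of edges of a Cayley graph with exactly one endpoint in $X$. A splitting over $C$ divides $G$ into two halves $U$ and $U^*$, with $\delta U$ in a neighborhood of $C$. We say that $C$ is \emph{two-sided} if every $X$ with $\delta X$ in a neighborhood of $C$ agrees, outside some neighborhood of $C$, with one of $\varnothing$, $U$, $U^*$, $G$. This is the condition $\tilde e(G,C)=2$ of Kropholler and Roller \cite{KR}. Lastly, a two-ended subgroup $C$ is \emph{crossed} if there are an infinite cyclic subgroup $\langle\gamma\rangle$ and a $\gamma$--invariant set $Y\subseteq G$, with $\delta Y$ finite modulo $\langle\gamma\rangle$, such that $C\cap Y$ and $C-Y$ are both infinite. Non-peripheral curves on a surface provide the standard examples.

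\begin{theorem}\label{main}
Let $G$ be a finitely presented group that splits over an infinite, finitely generated, amenable subgroup $C$. Suppose that $C$ is almost malnormal and two-sided, and if $C$ is two-ended suppose that it is uncrossed. Let $H$ be a finitely generated group that is integrably measure equivalent to $G$. Then:
\begin{enumerate}
\item\label{m1} $H$ splits over an infinite amenable subgroup $D$;
\item\label{m2} for each finitely generated subgroup $Q\subseteq D$ there is a constant $K$ such that the balls in the word metrics satisfy $\abs{B_Q(n)}\leq K\abs{C\cap B_G(Kn)}$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

All splittings are understood to be nontrivial. Note that $H$ is not assumed to be finitely presented or to have bounded torsion, and that $C$ may be distorted, or of exponential growth. If $C$ is undistorted and has polynomial growth of degree $d$, then (\ref{m2}) and Gromov's theorem \cite{Gro} show that $D$ is locally virtually nilpotent, of degree at most $d$.

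For amalgams the hypotheses can be read from the factors. We say that $C$ \emph{does not separate} $A$ if every subset of $A$ with boundary in a neighborhood of $C$ agrees with $\varnothing$ or $A$ outside a neighborhood of $C$.

\begin{corollary}\label{amalgam}
Let $A$ and $B$ be finitely presented groups with a common proper subgroup $C$ that is finitely generated, amenable and one-ended. Suppose that $C$ is almost malnormal in both groups and separates neither. Then every finitely generated group integrably measure equivalent to $A\ast_CB$ splits over an infinite amenable subgroup.
\end{corollary}

\begin{corollary}\label{pd}
Let $G$ be a finitely presented Poincar\'e duality group of dimension $n\geq3$ that splits over a malnormal amenable Poincar\'e duality subgroup of dimension $n-1$. Then every finitely generated group integrably measure equivalent to $G$ splits over an infinite amenable subgroup.
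\end{corollary}

This applies to closed manifolds made by gluing finite volume hyperbolic $n$--manifolds along their cusps, $n\geq 3$. Since cocompact lattices in one locally compact group are integrably measure equivalent, all three results apply to such pairs of lattices as well.

We do not prove the corresponding theorem for quasi-isometries. A quasi-isometry between non-amenable groups need not come with an invariant measure, and our argument uses one throughout. We also do not know whether $D$ must be finitely generated.

\medskip

Our approach is to carry the set $U$ across the coupling. This gives a measured family of subsets of $H$, and the problem is to show that it has an atom. The main step (section \ref{costsec}) is that a $C$--invariant measured family of cuts with a finite amount of boundary in $U$ cannot separate $U$ at infinity. We prove this by translating the family to every coset of $C$ and comparing independent samples. The result is a betweenness relation on the cosets, in the manner of the Behrstock inequality \cite{Beh}, to which Dunwoody's idea of tracks can be applied. In section \ref{nestsec} we deduce that the transported halfspaces are nested. Atoms are found in section \ref{rigidsec} by an argument modelled on Reeb stability: the generators of $C$ preserve an ordered transversal and its measure, and so they fix an initial segment. Mass transport arguments, as in \cite{BLPS}, are used at every stage.

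\section{Basic properties of halfspaces and couplings}\label{basic}

Until section \ref{appsec}, $G$ and $C$ are as in Theorem \ref{main}. Fix a finite symmetric generating set of $G$ that includes generators of $C$, such that the Cayley graph becomes simply connected when its triangles are filled in. We write $N_r$ for neighborhoods in this graph. A set $X$ has \emph{color $1$} on an infinite set $Y$ if $Y-X$ is finite, and \emph{color $0$} if $Y\cap X$ is finite.

Let $T$ be the Bass--Serre tree of the splitting, $e_0$ the edge with stabilizer $C$, and $v_0$ an endpoint of $e_0$. Define $p\colon G\to T$ by $p(x)=xv_0$. By a \emph{coset} we always mean a left coset of $C$. Cosets span connected subgraphs, and we identify them with the edges of $T$. If $L\neq C$ is a coset with stabilizer $G_L$, and $b\in G$, then
\begin{equation}\label{mal}
\abs{Cx\cap Lb}\ \leq\ \abs{C\cap G_L}\ <\ \infty\qquad\text{for all }x\in G.
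\end{equation}
In particular $N_r(C)\cap N_r(L)$ is finite for every $r$.

Removing an open edge $L$ divides $T$ into two half-trees. Their preimages under $p$ are the \emph{halfspaces} of $L$. We use one letter $V$ for a halfspace and its half-tree, and we write $V^*$ for the complement and $V^\infty\subseteq\partial T$ for the set of ends. A coset is \emph{inside} $V$ if it is an edge of the half-tree. The set $\delta V$ is finite modulo $G_L$, so $\delta V\subseteq N_{k_0}(L)$ for a constant $k_0$. The halfspaces of $C$ are $U$ and $U^*$. For $X\subseteq G$ put
\[A(X)\ =\ \bigcup\,\{V^\infty\mid V\text{ is a halfspace and }V\subseteq X\}.\]

\begin{lemma}\label{tree}
Every halfspace contains a translate of every other, and contains a set $\Gamma x$ with $\Gamma\subseteq G$ free of rank two. The symmetric difference of two distinct halfspaces contains a halfspace.
\end{lemma}

\begin{proof}
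Suppose an edge stabilizer $G_L$ had finite index in an adjacent vertex stabilizer. By almost malnormality the two would be equal, and $L$ would be the only edge at that vertex. This is impossible in a nontrivial splitting. Thus every edge has an infinite orbit under the stabilizer of either endpoint, which gives the first and last assertions. Given $V$, choose disjoint halfspaces $V_1,\ldots,V_5\subseteq V$, elements with $gV_1^*\subseteq V_2$ and $hV_3^*\subseteq V_4$, and $x\in V_5$. By ping-pong, $\Gamma=\langle g,h\rangle$ is free and $\Gamma x\subseteq V$.
\end{proof}

\begin{lemma}\label{far}
Let $V$ be a halfspace of $L$. If $\delta X\cap N_k(V)$ is finite for all $k$, then $X$ has a color on every $N_k(V)$, and in particular on $L$. The group $G$ is one-ended.
\end{lemma}

\begin{proof}
The boundary of $X\cap V$ lies in a neighborhood of $L$. By two-sidedness, after possibly replacing $X$ by its complement, we have $X\cap V\subseteq N_r(L)$ for some $r$. Each point of $X\cap N_k(V)$ is then at bounded distance from $L$, and so is joined to $V-N_r(L)$ by a path of bounded length. This path meets $\delta X$ in a fixed neighborhood of $V$. Hence $X\cap N_k(V)$ is finite. If $\delta X$ is finite then this applies to $U$ and to $U^*$, and both colors equal the color of $X$ on $C$.
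\end{proof}

Measure spaces are standard and $\sigma$--finite, actions preserve measure, and null sets are ignored. Suppose a countable group $\Gamma$ acts on $(Z,m)$, and $Z$ maps equivariantly to a countable $\Gamma$--set with finite stabilizers. Then $Z/\Gamma$ has a natural measure, whose total mass we call the \emph{volume} $m(Z/\Gamma)$. If $Z'\to Z$ is equivariant, countable-to-one and locally measure preserving, and $f\geq0$ is invariant on $Z'$, then
\[\int_{Z'/\Gamma}f\ =\ \int_{Z/\Gamma}\ \sum_{z'\mapsto z}f(z').\]
We refer to this identity as \emph{mass transport}.

\begin{definition}
A \emph{coupling} of finitely generated groups $G_1$ and $\Lambda$ is a nonzero measure space $\Omega$ with commuting actions of both, each having a fundamental domain of finite measure. A choice of fundamental domains is the same as a choice of measurable families of maps $\phi_\omega\colon G_1\to\Lambda$ and $\psi_\omega\colon\Lambda\to G_1$ with
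\[\phi_{(g,\lambda)\omega}=\lambda\,\phi_\omega\, g^{-1},\qquad\psi_{(g,\lambda)\omega}=g\,\psi_\omega\,\lambda^{-1},\]
where group elements act by left translation. The coupling is \emph{integrable} if the choice can be made so that
\[\int_{\Omega/\Lambda}d(\phi_\omega(1),\phi_\omega(s))<\infty\quad\text{and}\quad\int_{\Omega/G_1}d(\psi_\omega(1),\psi_\omega(t))<\infty\]
for all generators $s$ and $t$. When such a coupling exists the groups are \emph{integrably measure equivalent}.
\end{definition}

By mass transport the maps $\phi_\omega$ and $\psi_\omega$ are almost surely finite-to-one. If $\Omega_i$ is an integrable coupling of $G_i$ and $\Lambda$, for $i=1,2$, then $\Omega_1\times_\Lambda\Omega_2=(\Omega_1\times\Omega_2)/\Lambda$ is a coupling of $G_1$ and $G_2$, with maps $\psi_{\omega_2}\phi_{\omega_1}$ and $\psi_{\omega_1}\phi_{\omega_2}$. It is integrable, by Fubini's theorem and the triangle inequality (see the appendix of \cite{BFS}).

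The next lemma is standard.

\begin{lemma}\label{escape}
\begin{enumerate}
\item\label{es1} Let $\Gamma$ and $\Delta$ have commuting actions on $Z$, each with a fundamental domain, and let $\Delta$ be amenable. If $Z/\Delta$ has a $\Gamma$--invariant subset of finite positive measure then $\Gamma$ is amenable.
\item\label{es2} Let $\Gamma$ act on $(Y,m)$ with no invariant subset of finite positive measure. If $\theta\ll m$ is a finite measure and $m(B)<\infty$, then $\inf_{\gamma}\theta(\gamma B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{es1}), let $E$ be a fundamental domain for $\Delta$ in the preimage of the subset, and let $F_n\subseteq\Delta$ be right F\o lner sets. The normalized indicator functions of the sets $F_nE$ are asymptotically $\Gamma$--invariant in $L^1(Z)$. Pushing them forward by an equivariant map $Z\to\Gamma$ gives Reiter functions on $\Gamma$.

If (\ref{es2}) fails, then by truncating the density of $\theta$ we find $f\in L^2(Y)$ with $\inf_\gamma\langle f,1_{\gamma B}\rangle>0$. The shortest vector in the closed convex hull of the functions $1_{\gamma B}$ is then invariant and nonzero. A superlevel set of this vector gives a contradiction.
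\end{proof}

\section{Cuts of finite cost}\label{costsec}

\begin{definition}
Let $C$ act on $(\N,\nu)$ and let $w\mapsto X_w\subseteq G$ be measurable and equivariant. Assume that $\varepsilon(e)=\nu\{w\mid e\in\delta X_w\}$ is finite for every edge $e$ of the Cayley graph. The \emph{cost of $\N$ on $U$} is the sum of $\varepsilon(e)$ over a set of representatives for the $C$--orbits of edges with both endpoints in $U$.
\end{definition}

The measure $\nu$ may be infinite. Everything in this section applies equally to $U^*$.

\begin{proposition}\label{key}
Suppose that $\N$ has finite cost on $U$. Then for almost every $w$ there is a color $i(w)$ that $X_w$ has on every coset inside $U$, and on every halfspace properly contained in $U$. Let $K_w$ be $U\cap X_w$ if $i(w)=0$, and $U-X_w$ if $i(w)=1$. Then
\[\sum_{x\in C\backslash U}\nu\{w\mid x\in K_w\}\ <\ \infty.\]
\end{proposition}

\begin{proof}
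We may assume $\nu\neq0$. Call two edges \emph{adjacent} if they lie in a common triangle. Let $E_w$ be the set of edges of $\delta X_w$ with both endpoints in $U$.

\step{1}{Each coset has a color}
Let $V\subsetneq U$ be a halfspace of $L$. Its $C$--translates are pairwise equal or disjoint, and its stabilizer in $C$ is finite. Together with \eqref{mal} this shows that $N_k(V)$ meets each $C$--orbit in boundedly many points. Since $N_k(U)-U$ is finite modulo $C$, we obtain
\begin{equation}\label{farfinite}
\int\abs{\delta X_w\cap N_k(V)}\,d\nu\ <\ \infty .
\end{equation}
By Lemma \ref{far}, almost every $X_w$ has a common color on $V$, on $L$, and on all their neighborhoods. We must show that this color does not depend on $L$.

For $x\in U-C$, let $\eta(x)$ be the measure of the set of $w$ such that the value at $x$ of the indicator function of $X_w$ differs from the color of $X_w$ on $xC$. The images of the cosets $xC$ in the Schreier graph $C\backslash G$ are infinite connected subgraphs, pairwise equal or disjoint. So there is a ray in $xC$, starting at $x$, whose image in $C\backslash G$ is embedded. This image can be chosen to avoid a given finite set, for all but finitely many orbits $Cx$. Since $\eta(x)$ is at most the sum of $\varepsilon$ along the ray, we conclude:
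\begin{equation}\label{eta}
\eta\text{ is bounded, and }\eta(x)\to0\text{ as }d(x,C)\to\infty.
\end{equation}

\step{2}{The boundary does not escape}
We claim that almost surely there is no infinite connected set $\beta\subseteq E_w$ which has only finitely many neighbors in $E_w-\beta$, and meets each $N_r(C)$ in a finite set.

In each component of $E_w$, mark the edges that are closest to $C$. Let every edge of the component distribute a unit of mass equally among the marked edges nearest to it, in the adjacency metric of the component. The cost is finite, so by mass transport each marked edge almost surely receives a finite amount. A set $\beta$ as above contains finitely many marked edges, and paths can leave it in only finitely many places. So all of its infinite mass would go to finitely many marked edges. This proves the claim.

\step{3}{Betweenness}
For a coset $L=gC$, translating by $g$ gives a measure $\nu_L$ on subsets $X$ of $G$. Each $X$ divides $G$ into three \emph{parts}: $gU^*$, $gU\cap X$ and $gU-X$. By Step 1, almost surely every coset $L'\neq L$ \emph{belongs} to one part, meaning that this part has color $1$ on every $N_r(L')$. Say that $L$ \emph{separates} $L'$ and $L''$ if they belong to different parts with positive $\nu_L$--measure. Failure to be separated by $L$ is an equivalence relation on the remaining cosets. We claim:
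\begin{equation}\label{behr}
\text{if $L_1$ separates $L_2$ and $L_3$, then $L_2$ does not separate $L_1$ and $L_3$.}
\end{equation}

Suppose otherwise. Choose $(X_1,X_2)$ according to $\nu_{L_1}\times\nu_{L_2}$, and let $P_j$ be the part for $X_j$ to which $L_3$ belongs. With positive measure, $L_2$ does not belong to $P_1$ and $L_1$ does not belong to $P_2$. Let $E_j$ be the analogue of $E_w$ for $X_j$, so that $\delta P_j\subseteq N_{k_0}(L_j)\cup E_j$.

Let $\varepsilon_j(x)$ be the $\nu_{L_j}$--measure of the event $x\in N_r(E_j)$. This is a summable function on $G_{L_j}\backslash G$. The map $G\to G_{L_1}\backslash G\times G_{L_2}\backslash G$ has fibers of size at most $\abs{G_{L_1}\cap G_{L_2}}$, so $\sum_{x\in G}\varepsilon_1(x)\varepsilon_2(x)<\infty$. Hence $N_r(E_1)\cap N_r(E_2)$ is almost surely finite. Using \eqref{mal} for the other three intersections, we find that $N_r(\delta P_1)\cap N_r(\delta P_2)$ is finite for all $r$.

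Put $P=P_1\cap P_2$. We show that $\delta P$ has an infinite component. Each triangle contains zero or two edges of any given component. By simple connectivity a component is the boundary of a set, and by one-endedness a finite component is the boundary of a finite set. The cosets $L_1$ and $L_3$ contain only finitely many edges of $\delta P$. Remove these edges, and choose vertices $x_1\notin P$ and $x_3\in P$ in infinite components of what remains of $L_1$ and $L_3$. Neither vertex lies in a finite set bounded by a component of $\delta P$. If all components were finite, a path from $x_1$ to $x_3$ would cross $\delta P$ an even number of times, which is absurd.

Now delete the finite set $F$ of edges within distance $2$ of both $\delta P_1$ and $\delta P_2$. There remains an infinite connected set in $\delta P$. It lies in just one of the two boundaries, say $\delta P_1$. The component $\beta$ of $\delta P_1-F$ containing it lies in $P_2$. Since $P_2\cap N_r(L_1)$ is finite, $\beta$ meets each $N_r(L_1)$ in a finite set. Discard the edges of $\beta$ in $N_{k_0+2}(L_1)$. An infinite component of the rest is a subset of $E_1$ of the kind excluded in Step 2. This proves \eqref{behr}.

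It follows that three given cosets are pairwise separated by at most one coset. Indeed, suppose that $L$ and $M$ both separate them. At most one of the three is equivalent to $M$ with respect to $L$, and at most one is equivalent to $L$ with respect to $M$. A remaining one violates \eqref{behr}.

\step{4}{There is only one color}
For $x\notin C$ let $z(x)$ be the equivalence class of $xC$ with respect to $C$. The cosets inside $U^*$ form one class, and we call the other classes \emph{inner}. The \emph{type} of an edge $\{x,y\}$ disjoint from $C$ is $\{z(x),z(y)\}$. A triangle is \emph{central} if it meets $C$ or has vertices in three different classes. There are finitely many $G$--orbits of triangles, so by Step 3 there are finitely many $C$--orbits of central triangles.

Let $\tau$ be a pair of distinct inner classes, and let $E_\tau$ be the set of edges of type $\tau$. The two classes receive different colors on a set of $w$ of positive measure. For $\{x,y\}\in E_\tau$ this measure is at most $\eta(x)+\eta(y)+\varepsilon(\{x,y\})$. By \eqref{eta} and finiteness of the cost, $E_\tau$ lies in a neighborhood of $C$.

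Suppose that $E_\tau$ contains an edge $\{x,y\}$, but contains no edge of a central triangle. Then every triangle has zero or two edges in $E_\tau$, so $E_\tau=\delta Y$ for some $Y$. The cosets $xC$ and $yC$ contain no edges of $E_\tau$. Hence one lies in $Y$ and the other in its complement. Both are inside $U$ and leave every neighborhood of $C$, contradicting two-sidedness.

Thus only finitely many $C$--orbits of pairs $\tau$ occur, and a single neighborhood of $C$ contains every $E_\tau$. For each inner class $Z$, the set $z^{-1}(Z)\subseteq U$ therefore has boundary in a neighborhood of $C$. It contains a coset, so by two-sidedness it contains all of $U$ outside a neighborhood of $C$. Hence there is only one inner class, and $i(w)$ is defined.

\step{5}{The volume of $K_w$}
For $x\in U-C$ we have $\eta(x)=\nu\{w\mid x\in K_w\}$. Extend $\eta$ by zero to a function on $C\backslash G$. It tends to zero at infinity, and its gradient is summable, being bounded by $\varepsilon$ on all but finitely many edges. Since $C$ is amenable and $G$ is not, the graph $C\backslash G$ has positive Cheeger constant. Applying this to the superlevel sets of $\eta$ shows that $\eta$ is summable. The remaining orbit $C$ contributes a finite amount, since it is joined to $U-C$ by a finite path.
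\end{proof}

\section{Nesting of halfspaces}\label{nestsec}

Let $\Sigma$ be an integrable coupling of $G$ with a second copy $G'$ of $G$, with maps $\pi_\sigma\colon G\to G'$. Primes denote objects belonging to $G'$. The set $X_\sigma=\pi_\sigma^{-1}(U')$ depends only on the image $w$ of $\sigma$ in $\W=\Sigma/C'$. Let $\nu$ be the measure on $\W$. The group $G$ acts on $\W$, with $X_{gw}=gX_w$. By mass transport,
\begin{equation}\label{intensity}
\nu\{w\mid\{1,s\}\in\delta X_w\}\ =\ \int_{\Sigma/G'}d_{T'}\bigl(p'\pi_\sigma(1),p'\pi_\sigma(s)\bigr)\ <\ \infty
\end{equation}
for each generator $s$. This is the one place in the proof of \ref{main}(\ref{m1}) where integrability is used.

\begin{definition}
Among countable unions of $C$--invariant subsets of $\W$ having finite cost on $U$ there is a largest, up to null sets. We say that $U$ is \emph{light} for $X_w$ if $w$ belongs to it. Lightness of $U^*$ is defined in the same way, and the notion is extended to all halfspaces by translation. The \emph{color} of a light halfspace is the one given by Proposition \ref{key}. Passing to complements and $G'$--translates, we use the same terms for $\pi_\sigma^{-1}(V')$, where $V'$ is any halfspace of $G'$.
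\end{definition}

If $V$ is light for $X_w$, then $V^\infty$ lies in $A(X_w)$ or in $A(G-X_w)$, according as its color is $1$ or $0$. We want to show that every edge of $T$ has a light side. First we dispose of cuts that determine an end.

\begin{lemma}\label{ends}
Let $G$ act on $(\N,\nu)$. Let $w\mapsto X_w\subseteq G$ and $w\mapsto\xi(w)\in\partial T$ be measurable and equivariant, with $\nu\{w\mid e\in\delta X_w\}<\infty$ for every edge $e$. Then almost every $X_w$ has one and the same color on all cosets.
\end{lemma}

\begin{proof}
Write $X=X_w$, and let $\partial X$ be the set of endpoints of edges in $\delta X$. Let $q_j(x,w)$ be the pair formed by the $j$th and $(j+1)$st edges of the ray from $p(x)$ to $\xi(w)$. A pair $q$ of consecutive edges has finite stabilizer $G_q$, and
\[\int\#\{x\in\partial X\mid q_j(x,w)=q\}\,d\nu\ \leq\ \abs{G_q}\;\nu\{w\mid 1\in\partial X\}\ <\ \infty.\]
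It follows that almost surely $\delta X$ has only finitely many edges over each bounded subset of $T$. In particular each coset contains finitely many edges of $\delta X$. Call a coset \emph{severed} if $X$ has no color on it. This can only happen when $C$ is two-ended.

Let $T_0\subseteq T$ be a subtree such that no edge leaving $T_0$ is severed. Define $X[T_0]$ to agree with $X$ on $p^{-1}(T_0)$, and to be constant on each halfspace hanging from $T_0$, with the color of the corresponding coset. Its boundary lies over a neighborhood of $T_0$, and is finite over each bounded set. To see the latter, note that a new boundary edge is at bounded distance either from $\delta X$, or from a wrongly colored point of a coset leaving $T_0$. Each such coset has finitely many wrongly colored points, and has none unless it contains an edge of $\delta X$.

Suppose no coset is severed. For each vertex $v$ the set $X[v]$ has finite boundary, so it is finite or cofinite. Hence all cosets at $v$ have the same color, and the lemma follows.

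It remains to rule out severed cosets. A severed edge $L$ meets another severed edge at each endpoint $v$. Otherwise, let $V$ be the halfspace of $L$ containing $v$, and let $T_0$ be spanned by $v$ and $V^*$. Then Lemma \ref{far} would give $X[T_0]$, and hence $X$, a color on $L$.

Orient the edges of $T$ toward $\xi(w)$. The space of pairs $(w,L)$ with $L$ severed maps equivariantly to the set of pairs of consecutive edges. Its volume is finite, because $L$ contains an edge of $\delta X$. Every severed edge is the successor of a severed edge. By mass transport, the successor map is therefore a measure preserving bijection of this space. Thus the severed edges form a line $T_0$ tending to $\xi(w)$. Put $X'=X[T_0]$.

For an edge $L$ of $T_0$ with forward halfspace $V$, consider the $G$--orbit of the pair $(V,X'\cap N_{k_0}(L))$. There are only countably many possibilities for this orbit. By Poincar\'e recurrence there are elements $\gamma$, with $\gamma L$ arbitrarily far along $T_0$, such that
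\[\gamma V\subsetneq V\quad\text{and}\quad\gamma\bigl(X'\cap N_{k_0}(L)\bigr)=X'\cap N_{k_0}(\gamma L).\]
Choose one with $N_{k_0}(L)\subseteq\gamma^{-1}V-\gamma V$. The translates of $M=V-\gamma V$ by powers of $\gamma$ partition $G$. The set $Y=\bigcup_{n\in\Z}\gamma^n(X'\cap M)$ is $\gamma$--invariant and agrees with $X'$ on $M\cup N_{k_0}(L)$. Hence $\delta Y$ is finite modulo $\langle\gamma\rangle$, and $L\cap Y$ and $L-Y$ are both infinite. This says that $C$ is crossed, a contradiction.
\end{proof}

\begin{proposition}\label{vertex}
For the family $\W$ of an integrable coupling $\Sigma$, the following hold.
\begin{enumerate}
\item\label{v1} For almost every $w$ there is a vertex $v(w)\in T$ such that every halfspace not containing $v(w)$ is light for $X_w$.
\item\label{v2} For almost every $w$, the open sets $A(X_w)$ and $A(G-X_w)$ are nonempty and partition $\partial T$.
\item\label{v3} For any halfspaces $V_1$ and $V_2$, the set of $w$ with $V_1^\infty\subseteq A(X_w)$ and $V_2^\infty\cap A(X_w)=\varnothing$ has finite measure.
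\end{enumerate}
\end{proposition}

\begin{proof}
The vertices and ends of $T$ form a compact metrizable $G$--space, namely the space of consistent orientations of the edges. Since $C'$ is amenable, there is a $G$--equivariant measurable map from $\W$ to the probability measures on this space \cite[Section 4.3]{Zim}. Given such a measure, the edges whose two sides have equal mass form a path, possibly empty. If it is empty then the heavier sides determine a vertex or an end. If it is a segment or a ray we can select a vertex from it equivariantly, as $G$ acts without inversions. If it is a line we obtain two ends. Thus $\W$ is the union of two invariant sets. On $\W_0$ we have an equivariant vertex $v(w)$. On $\W_1$, after passing to an at most two-to-one extension, we have an equivariant end.

Consider the set of $w\in\W_0$ such that $v(w)\in U^*$ is at distance $j$ from $e_0$. It is $C$--invariant. Each point of $G$ lies in at most one halfspace whose edge is at distance $j$ from $v(w)$ and which does not contain $v(w)$. So by mass transport and \eqref{intensity}, this set has finite cost on $U$. The same holds with $U$ and $U^*$ exchanged. This proves (\ref{v1}) on $\W_0$, and shows that there the two sets in (\ref{v2}) partition $\partial T$.

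Call a halfspace $V'$ of $G'$ \emph{null at $\sigma$} if there is no halfspace $V$ of $G$ such that $\pi_\sigma^{-1}(V')$ has color $1$ on all cosets inside $V$. By the previous paragraph and Lemma \ref{ends}, $V'$ and $V'^*$ are almost never both null. Let $n(V')$ be the subset of the finite measure space $\Sigma/G$ on which $V'$ is null. This set decreases as $V'$ increases, and its measure is unchanged when $V'$ is translated. By Lemma \ref{tree} all these sets have the same measure. Hence $n(V_1')=n(V_2')$ whenever $V_1'\subseteq V_2'$. Choosing disjoint halfspaces $V_1',V_2'\subseteq V'$, we get
\[n(V')=n(V_1')=n(V_2'^*)=n(V'^*).\]
So almost surely no halfspace is null. By Lemma \ref{ends} the set $\W_1$ has measure zero, and (\ref{v1}) and (\ref{v2}) follow.

For $w$ as in (\ref{v3}), the vertex $v(w)$ lies in the finite segment spanned by the edges of $V_1$ and $V_2$. Otherwise a single light halfspace would contain both edges, and so would meet both $V_1^\infty$ and $V_2^\infty$. For $i=1,2$ choose a halfspace $V_i^0\subseteq V_i$ that is disjoint from this segment, and a coset $L_i$ inside $V_i^0$. The $w$ in question lie in a set of finite cost on $V_i^0$, so by \eqref{farfinite} the integral of $\abs{\delta X_w\cap L_i}$ over them is finite. The colors on $L_1$ and $L_2$ differ, so $\delta X_w$ meets $L_1$, or $L_2$, or a fixed path joining them. This proves (\ref{v3}).
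\end{proof}

Lightness is defined from the point of view of one of the two groups in a coupling. The next result says that its consequences are visible from any other. Let $\Omega_0,\Omega_1,\Omega_2$ be integrable couplings of a finitely generated group $\Lambda$ with copies $G_0,G_1,G_2$ of $G$. Given points $\omega_i\in\Omega_i$, put
\[\pi_{ij}=\psi_{\omega_j}\phi_{\omega_i}\colon G_i\to G_j.\]

\begin{proposition}\label{triple}
For almost every $(\omega_0,\omega_1,\omega_2)$, and all halfspaces $V_1\subseteq G_1$ and $V_2\subseteq G_2$, the following holds. If $V_1$ is light for $\pi_{12}^{-1}(V_2)$ with color $0$, then
\[A(\pi_{01}^{-1}V_1)\cap A(\pi_{02}^{-1}V_2)=\varnothing.\]
\end{proposition}

\begin{proof}
Translating, we may assume that $V_i$ is a halfspace of $C_i$. We may also restrict to a $(C_1\times C_2)$--invariant subset of $\Omega_1\times_\Lambda\Omega_2$ on which the cost is finite and the color is $0$. Let $Z$ be its preimage in $(\Omega_0\times\Omega_1\times\Omega_2)/\Lambda$. Put $K=V_1\cap\pi_{12}^{-1}(V_2)$. By Proposition \ref{key} and finiteness of $\Omega_0/G_0$, the space of pairs $(z,y)$ with $z\in Z$ and $y\in K$ has finite volume modulo $G_0\times C_1\times C_2$.

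The group $G_0$ acts on $Y_1=Z/(C_1\times C_2)$ and on $Y_2=(\Omega_0\times_\Lambda\Omega_2)/C_2$. If the proposition fails, there are a halfspace $V\subseteq G_0$ and a set $\mathcal A\subseteq Y_1$, of finite positive measure $a$, on which $\pi_{01}(V)\subseteq V_1$ and $\pi_{02}(V)\subseteq V_2$. Choose $\Gamma x\subseteq V$ as in Lemma \ref{tree}.

Call $g\in G_0$ \emph{good} if
\[d\bigl(\pi_{02}(g),\pi_{12}\pi_{01}(g)\bigr)\leq R\quad\text{and}\quad\abs{\pi_{01}^{-1}(\pi_{01}(g))}\leq R.\]
For $g=1$ these two quantities are almost everywhere finite functions on the space $(\Omega_0\times\Omega_1/G_1\times\Omega_2/G_2)/\Lambda$. This space has finite $G_0$--invariant measure, and the image in it of the measure on $\mathcal A$ is absolutely continuous. So we can fix $R$ such that every $g$ is good on a subset of $\mathcal A$ of measure at least $a/2$.

Define
\[B_1=\{1\text{ is good and }\pi_{01}(1)\in K\}\subseteq Y_1,\qquad B_2=\{\pi_{02}(1)\in N_{R}(\delta V_2)\}\subseteq Y_2.\]
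The set $B_1$ has finite measure by mass transport, since $\pi_{01}$ is at most $R$--to-one on good points. The set $B_2$ has finite measure since $N_R(\delta V_2)$ is finite modulo $C_2$.

Let $g\in\Gamma x$ be good at a point of $\mathcal A$. Either $\pi_{12}\pi_{01}(g)\in V_2$, and then $\pi_{01}(g)\in K$, or else $\pi_{02}(g)\in N_R(\delta V_2)$. Let $\theta$ be the sum of the images in $Y_1$ and $Y_2$ of the measure on $\mathcal A$. We have shown that $\theta(gB_1\sqcup gB_2)\geq a/2$ for all $g\in\Gamma x$. But by Lemma \ref{escape}(\ref{es1}) the space $Y_1\sqcup Y_2$ has no $\Gamma$--invariant subset of finite positive measure. This contradicts Lemma \ref{escape}(\ref{es2}).
\end{proof}

Two sets are \emph{nested} if one of them, or its complement, is disjoint from the other or its complement.

\begin{corollary}\label{nested}
For almost every $(w_1,w_2)\in\W\times\W$, the sets $A(X_{w_1})$ and $A(X_{w_2})$ are nested.
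\end{corollary}

\begin{proof}
Take $\Lambda=G$, $\Omega_0=G$ and $\Omega_1=\Omega_2=\Sigma$. By Proposition \ref{vertex}(\ref{v1}) for the coupling $\Sigma\times_G\Sigma$, one of the two halfspaces of $C_1$ is light for $\pi_{12}^{-1}(U)$. It has color $0$ either for this set or for its complement. Now apply Propositions \ref{triple} and \ref{vertex}(\ref{v2}).
\end{proof}

\section{Rigidity}\label{rigidsec}

In this section we prove Theorem \ref{main}. Let $\Omega$ be an integrable coupling of $G$ and $H$. We apply section \ref{nestsec} to $\Sigma=\Omega\times_H\Omega$. For a halfspace $V$ write
\[X_\omega(V,\omega')=(\psi_{\omega'}\phi_\omega)^{-1}(V)\subseteq G,\qquad A_\omega(V,\omega')=A\bigl(X_\omega(V,\omega')\bigr).\]
The second set increases with $V$. Almost surely it is nonempty, open and closed, with complement $A_\omega(V^*,\omega')$.

\begin{proposition}\label{atom}
There is a set $\Omega^*\subseteq\Omega$ of positive measure such that, for almost all $\omega,\omega'\in\Omega^*$, both $U$ and $U^*$ are light for $X_\omega(U,\omega')$, with colors $1$ and $0$ respectively.
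\end{proposition}

\begin{proof}
Choose halfspaces $V^+\subsetneq U$ and $V^-\subsetneq U^*$, and a finite symmetric generating set $S\ni1$ of $C$. Let $\mathcal V^\pm=\{sV^\pm\mid s\in S\}$. Each of these two families consists of disjoint halfspaces, and has at least two members. Let $\Phi^\pm\subseteq\partial T$ be the union of the sets $V^\infty$ for $V\in\mathcal V^\pm$.

\step{1}{An invariant set of finite measure}
Define subsets of $\W$ by
\[J^+=\{w\mid\Phi^+\subseteq A(X_w)\subseteq U^\infty\},\qquad J^-=\{w\mid\Phi^-\subseteq A(G-X_w)\subseteq(U^*)^\infty\}.\]
They have finite measure, by Proposition \ref{vertex}(\ref{v3}). We claim that they are $C$--invariant.

Let $s\in S$, and suppose that $w_1\in J^+-sJ^+$ and $w_2\in sJ^+-J^+$. Then $A(X_{w_1})$ contains $\Phi^+$ but not $s\Phi^+$, while $A(X_{w_2})$ contains $s\Phi^+$ but not $\Phi^+$. So neither set contains the other. Both contain $(V^+)^\infty$, and both miss $(U^*)^\infty$. Thus they are not nested. By Corollary \ref{nested}, one of $J^+-sJ^+$ and $sJ^+-J^+$ is null. These two sets have equal measure, so both are null. The same argument applies to $J^-$. Put $J=J^+\cup J^-$.

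\step{2}{Pairs that lie in $J$}
Fix a countable dense subset $\Xi\subseteq\partial T$. By Fubini's theorem we can fix $\omega_0\in\Omega$ such that Proposition \ref{triple}, with $\Lambda=H$, holds for $(\omega_0,\omega,\omega')$ for almost all $\omega$ and $\omega'$. We also require that the sets $A_{\omega_0}(V,\omega)$ be nonempty for almost all $\omega$. Since $\Xi$ is countable, there are ends $\xi_V\in\Xi$, for $V\in\mathcal V^+\cup\mathcal V^-$, and a set $\Omega^*$ of positive measure, such that $\xi_V\in A_{\omega_0}(V,\omega)$ for all these $V$ and all $\omega\in\Omega^*$.

Let $\omega,\omega'\in\Omega^*$ and $X=X_\omega(U,\omega')$. Suppose a halfspace $W$ contains a member $V$ of $\mathcal V^+$. Then $\xi_V$ lies in both $A_{\omega_0}(W,\omega)$ and $A_{\omega_0}(U,\omega')$. By Proposition \ref{triple}, $W$ cannot be light for $X$ with color $0$. Likewise, a halfspace containing a member of $\mathcal V^-$ cannot be light with color $1$.

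If $V\in\mathcal V^+\cup\mathcal V^-$ then $V^*$ contains members of both families, so it is not light. Hence $V$ is light, by Proposition \ref{vertex}(\ref{v1}). Its color is $1$ if $V\in\mathcal V^+$ and $0$ if $V\in\mathcal V^-$. Also, either $U$ is light with color $1$, or $U^*$ is light with color $0$. Therefore the image of $(\omega,\omega')$ in $\W$ lies in $J$.

\step{3}{Both sides are light}
The preimage of $J$ in $\Sigma$ is invariant under $C\times C'$ and has finite volume modulo $C'$. Let $P$ be its image under the involution $(\omega,\omega')\mapsto(\omega',\omega)$. Then $P$ is invariant under $C\times C'$ and has finite volume modulo $C$. By Step 2 it contains almost all of the image of $\Omega^*\times\Omega^*$. The function
\[n(\sigma)=\#\{gC\mid g^{-1}\sigma\in P\}\]
is invariant under $G\times C'$. Its integral over $\Sigma/G$ is the volume of $P/C$, so it is finite almost everywhere. By mass transport and \eqref{intensity}, the image of $P\cap\{n\leq N\}$ in $\W$ has finite cost on both $U$ and $U^*$, for every $N$. So both halfspaces are light on $P$. Their colors were determined in Step 2.
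\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(\ref{m1})]
Let $\mathcal M$ be the Boolean algebra of measurable subsets of $\Omega\times\Xi$ modulo null sets, with $H$ acting on the first factor. Define
\[a(V,\omega)=\{(\omega_0,\xi)\mid\xi\in A_{\omega_0}(V,\omega)\}\ \in\ \mathcal M.\]
For almost every $\omega$ this is a nonzero element with complement $a(V^*,\omega)$, and it increases with $V$. It follows from Lemma \ref{tree} that distinct halfspaces give distinct elements. Also
\[a(V,h\omega)=h\,a(V,\omega),\qquad a(gV,g\omega)=a(V,\omega)\qquad(h\in H,\ g\in G).\]

By Propositions \ref{vertex}(\ref{v1}) and \ref{triple}, the elements $a(U,\omega)$ and $a(U,\omega')$ are nested for almost all $\omega,\omega'$. Here it matters that the light halfspace and its color depend only on $(\omega,\omega')$, and not on $\omega_0$. By Propositions \ref{atom} and \ref{triple}, the two elements are equal for almost all $\omega,\omega'\in\Omega^*$. Hence there is an $\alpha\in\mathcal M$ such that
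\[\Omega_\alpha=\{\omega\mid a(U,\omega)=\alpha\}\]
has positive measure. Since $\Omega_{h\alpha}=h\Omega_\alpha$, the set $\mathcal E$ of $H$--translates of $\alpha$ and their complements is a nested family of elements other than $0$ and $1$.

Next we show that intervals in $\mathcal E$ are finite. Let $\alpha_1\subseteq\alpha_2$ be in $\mathcal E$. There are halfspaces $V_1,V_2$ and a set $\Omega'\subseteq\Omega$ of positive measure, contained in a fundamental domain for $H$, such that
\[\Omega'\times(V_1^\infty\cap\Xi)\subseteq\alpha_1\quad\text{and}\quad\bigl(\Omega'\times(V_2^\infty\cap\Xi)\bigr)\cap\alpha_2=\varnothing.\]
If $\alpha_1\subseteq a(U,\omega)\subseteq\alpha_2$, then for almost every $\omega_0\in\Omega'$ the set $A_{\omega_0}(U,\omega)$ contains $V_1^\infty$ and misses $V_2^\infty$. By Proposition \ref{vertex}(\ref{v3}), these $\omega$ form a set of finite volume modulo $C$. Distinct translates $h\alpha$ give disjoint sets $\Omega_{h\alpha}$ of equal positive volume, so only finitely many of them lie between $\alpha_1$ and $\alpha_2$. Passing to complements deals with the other elements of $\mathcal E$. Taking $\alpha_1=\alpha_2=\alpha$ shows that $\Omega_\alpha/C$ has finite measure.

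By Dunwoody's construction \cite[Theorem 2.1]{Dun}, a nested family with finite intervals is the set of oriented edges of a tree. Thus $H$ acts on a tree with one orbit of geometric edges. After subdividing, if there are inversions, the edge stabilizers are the conjugates of the stabilizer $D$ of $\alpha$.

To see that the action is nontrivial, choose $g\in G$ with $gU\subsetneq U$. Apply Poincar\'e recurrence to the action of $g$ on $\Omega/H$. We obtain $n\geq1$ and $h\in H$ such that $g^{-n}\omega\in\Omega_{h\alpha}$ for a set of $\omega\in\Omega_\alpha$ of positive measure. Then
\[h\alpha=a(U,g^{-n}\omega)=a(g^nU,\omega)\subsetneq\alpha.\]
So $h$ takes an edge to a different, coherently oriented edge, and is hyperbolic. Hence $H$ splits over $D$.

Finally, $C\times D$ acts on $\Omega_\alpha$, and $\Omega_\alpha/C$ has finite measure. By Lemma \ref{escape}(\ref{es1}), $D$ is amenable. The space $\Omega_\alpha/D$ injects into $\Omega/H$, while $\Omega_\alpha$ has infinite measure because $C$ is infinite. Therefore $D$ is infinite.
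\end{proof}

The growth estimate follows Bowen's argument in the appendix of \cite{Aus}.

\begin{proof}[Proof of Theorem \ref{main}(\ref{m2})]
Normalize the $D$--invariant measure on $\Omega_\alpha/C$ to be a probability measure. If $\omega$ and $g\omega$ both lie in $\Omega_\alpha$, then $a(U,\omega)=a(g^{-1}U,\omega)$, and so $g\in C$. Thus $\Omega_\alpha/C$ injects into $\Omega/G$. By integrability there is a constant $K_0$ such that the mean of $d(\psi_\omega(1),\psi_\omega(h))$ is at most $K_0n$ for all $h\in B_Q(n)$. Choose $R$ such that the conditions
\[d(\psi_\omega(h),C)\leq R\quad\text{and}\quad\abs{\psi_\omega^{-1}(\psi_\omega(h))}\leq R\]
hold together with probability at least $9/10$ when $h=1$. By invariance the same is true for every $h\in D$.

Now fix $h\in B_Q(n)$. With probability at least $7/10$ these conditions hold for both $1$ and $h$, and $d(\psi_\omega(1),\psi_\omega(h))\leq10K_0n$. So for some $\omega$ all of this holds for at least half of the elements $h\in B_Q(n)$. Counting their images under $\psi_\omega$ gives
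\[\abs{B_Q(n)}\ \leq\ 2R\,\abs{B_G(R)}\,\abs{C\cap B_G(10K_0n+2R)}.\qedhere\]
\end{proof}

\section{Applications}\label{appsec}

\begin{proof}[Proof of Corollary \ref{amalgam}]
The group $G=A\ast_CB$ is finitely presented and $C$ is almost malnormal in it. We check that $C$ is two-sided. First, $A$ and $B$ are one-ended. Indeed, a subset of $A$ with finite boundary lies in a neighborhood of $C$, after possibly taking its complement. It is then finite, as in the proof of Lemma \ref{far}.

Use a generating set of $G$ made from generating sets of $A$ and $B$, and suppose that $\delta X\subseteq N_r(C)$. By almost malnormality, a left coset of $A$ or $B$, other than $A$ and $B$ themselves, meets $N_r(C)$ in a finite set. Only finitely many $C$--orbits of these cosets meet it at all. So $X$ has a color on each of them, and all the wrongly colored points lie in one neighborhood of $C$. Adjacent vertices of the tree have the same color, since their cosets share an infinite coset of $C$. Outside a neighborhood of $C$ the set $X$ is constant on $A$, and the vertices adjacent to $A$, other than $B$, take this value as their color. The same holds for $B$. Hence $X$ is constant on $U$ and on $U^*$ outside a neighborhood of $C$, and Theorem \ref{main} applies.
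\end{proof}

\begin{proof}[Proof of Corollary \ref{pd}]
A Poincar\'e duality group of dimension at least two is finitely generated and one-ended. A Poincar\'e duality subgroup $C$ of codimension one satisfies $\tilde e(G,C)=2$, by \cite{KR}. So Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{sharp}
The assumption that $C$ is uncrossed cannot be removed. A closed hyperbolic surface group splits over a malnormal, two-sided cyclic subgroup. It is commensurable with a triangle group, and triangle groups have property (FA) \cite{Ser}.

Integrability cannot be removed either. Let $F$ be a non-abelian free group, and let $u\in F$ be an element, not a proper power, such that $F$ does not split over a trivial or cyclic subgroup relative to $u$. Form $G$ by attaching a once-holed torus to $F$ along $u$. This group is hyperbolic, and $\langle u\rangle$ is an edge group of valence two in its canonical splitting \cite{Bowd}. So the hypotheses on $G$ and $C$ are satisfied. However, Gaboriau \cite{Gab} showed that such a group is measure equivalent to a free group, and hence to a triangle group.
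\end{remark}

\end{document}
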